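\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb R}
\newcommand{\wN}{\widetilde N}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Codimension one Anosov flows from hyperbolic surface bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent
{\bf Abstract} $-$
Let $E$ be a bundle of hyperbolic surfaces over a closed negatively curved
$n$-manifold, and let $N$ be its fiberwise unit tangent bundle. We prove that $N$
carries a codimension one Anosov flow if and only if $\pi_1(E)$ is Gromov
hyperbolic. The flows are arbitrarily small smooth perturbations of the fiberwise
geodesic flow. They are $\RR$-covered and are not suspensions. Hence any such
bundle with hyperbolic fundamental group disproves Verjovsky's conjecture in
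dimension $n+3$. We do not prove that such bundles exist when $n\geq 2$.
}

\section{Introduction}

This article is about the existence of $\RR$-covered Anosov flows in dimensions
greater than three. In dimension three there are many such flows, and Dehn surgery
on geodesic flows already gives very varied behavior. Fenley obtained in this way
flows all of whose free homotopy classes of closed orbits are infinite \cite{Fe1},
and later flows in which finite and infinite classes coexist \cite{Fe2}.

In higher dimensions the opposite was expected. Verjovsky's conjecture \cite{Ve}
states that a codimension one Anosov flow in dimension at least four is orbit
equivalent to a suspension. Ghys \cite{Gh2} proved it under regularity hypotheses.
Recently Fenley, Mann and Potrie \cite{FMP} disproved it in dimension four. They
start with a group invariant Peano curve in the sphere at infinity of a closed
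hyperbolic manifold. They build a topological Anosov flow on a circle bundle, and
then use visual measures to find a smooth structure for it. Their examples stop at
dimension four because the required curves were known only for hyperbolic
manifolds of dimension at most three.

We give a different construction, which works in every dimension. Instead of
doing surgery on a geodesic flow we let the surface vary. Let $B$ be a circle or a
closed manifold of negative sectional curvature, of dimension $n$. Let $E\to B$ be
a smooth bundle whose fiber is a closed orientable surface of genus at least two,
with a smooth family of hyperbolic metrics on the fibers. Let $N$ be the
$(n+3)$-manifold of unit vectors tangent to the fibers, and let $G$ generate the
geodesic flow in each fiber. This flow does not move points in the base, so it is
far from being Anosov.

\vskip .1in
\noindent
{\bf Main theorem} $-$ {\em The following are equivalent.
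\begin{itemize}
\item[(1)] The group $\pi_1(E)$ is Gromov hyperbolic.
\item[(2)] There is a smooth vector field $Z$ on $N$ so that, for all small
$\epsilon>0$, the field $G+\epsilon Z$ is Anosov with one dimensional unstable
bundle and $G-\epsilon Z$ is Anosov with one dimensional stable bundle.
\item[(3)] The manifold $N$ carries some codimension one Anosov flow.
\end{itemize}
Every flow as in (3) is $\RR$-covered, is not orbit equivalent to a suspension, and
has only finite free homotopy classes of closed orbits.}
\vskip .1in

By work of Farb and Mosher \cite{FM} and Hamenst\"adt \cite{Ha}, condition (1) says
that the monodromy has finite kernel and convex cocompact image in the mapping
class group. So the theorem also characterizes this property by smooth dynamics.

When $n=1$, condition (1) says that the monodromy is pseudo-Anosov, and the
implication from (1) to (3) is contained in \cite{FMP}. Statement (2) is new even
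then. It gives a segment of vector fields which are all Anosov except the midpoint,
where the index changes. When $n\geq 2$ the results of \cite{FMP} do not apply,
since they need a negatively curved metric on $E$ for the topological flow and a
hyperbolic metric on $E$ for the smooth one. We assume nothing about metrics on $E$.

Our goal was to decide Verjovsky's conjecture in every dimension, and we fall short
of it. The theorem removes the dynamical part of the problem for these manifolds
and leaves a question of Farb and Mosher \cite{FM}: are there convex cocompact
closed manifold groups of dimension $n\geq2$? We do not answer it here. The
atoroidal surface bundles of Kent and Leininger \cite{KL} are candidates for $n=2$;
see also \cite{DDLRS}. Thus we do not produce a coun\-ter\-example in a new dimension.
We prove that any hyperbolic bundle as above produces one.

Here is the idea. Push the fiberwise flow slowly along the base. A closed geodesic
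$\alpha$ of the fiber then drifts along a vector field $W_\alpha$ on the universal
cover of $B$, obtained by integrating the push over $\alpha$. We want all of these
fields to contract. Hyperbolicity makes the length of $\alpha$ coarsely convex as a
function on the base, and in section \ref{fields} we use this to find suitable
fields. They depend on the entire geodesic. In section \ref{perturb} we use the
ergodic theorem to realize them, on average, by one smooth field $Z$. The converse
is proved in section \ref{converse}.

Several of the ideas are classical. The first order computation is the averaging
principle for slow and fast systems. Convexity of length functions is modelled on
the theorems of Kerckhoff \cite{Ke} and Wolpert \cite{Wo}, though we do not use
them. The converse follows the strategy of Ghys \cite{Gh1} and Barbot \cite{Ba} for
Seifert $3$-manifolds.

\section{Previous results and definitions}

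\subsection{Codimension one Anosov flows}\label{anosov}

All flows are smooth. An Anosov flow has {\em codimension one} if its stable or its
unstable bundle is one dimensional. After reversing time we may assume that it is
the unstable one. The flow is {\em $\RR$-covered} if the lift of the weak stable
foliation to the universal cover has leaf space $\RR$. The {\em free homotopy class}
of a closed orbit is the set of closed orbits which are freely homotopic to it as
unoriented curves.

We use the following facts about codimension one Anosov flows on closed manifolds
of dimension at least four \cite{Ve,Pl,PT}.
\begin{itemize}
\item The flow is transitive and every weak stable leaf is dense. Leaves without a
closed orbit are planes, that is, they are diffeomorphic to Euclidean space.
\item The lifted weak stable foliation has no closed transversal. So each lifted
leaf is closed and separates the universal cover into two components, its
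{\em sides}.
\item If a nontrivial covering translation preserves a lifted leaf, then it
preserves exactly one orbit in that leaf, and the leaf is an attracting or repelling
fixed point in the leaf space.
\item If the flow is orbit equivalent to a suspension then the fundamental group is
solvable, by the Franks--Newhouse theorem \cite{Fr,Ne}.
\end{itemize}

\subsection{Length functions}\label{lengths}

Let $X$ be the universal cover of $B$ and let $Q=\pi_1(B)$. If $n\geq2$ we scale the
metric so that the curvature is at most $-1$. The pullback of $E$ to $X$ is trivial,
and we fix a smooth identification of it with $X\times S$. This gives hyperbolic
metrics $\sigma_x$ on the surface $S$, depending smoothly on $x\in X$. For an
essential closed curve $\alpha$ in $S$, not necessarily simple, let
$\ell_\alpha(x)$ be the length of the $\sigma_x$-geodesic homotopic to $\alpha$.
Since $B$ is compact, there is $K$ so that all the functions $\log \ell_\alpha$ are
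$K$-Lipschitz on $X$.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{FM}}]\label{fm}
If $\pi_1(E)$ is hyperbolic then $x\mapsto\sigma_x$ is a quasi-isometric embedding
of $X$ in Teichm\"uller space, with quasiconvex image.
\end{theorem}

We use this only through the following inequality.

\begin{lemma}\label{flare}
If $\pi_1(E)$ is hyperbolic, there are $C\geq1$ and $\lambda>0$ so that each
$\ell=\ell_\alpha$ satisfies
\begin{equation}\label{F}
\ell(y)\ \leq\ C\left(e^{-\lambda d(a,y)}\ell(a)+e^{-\lambda d(y,b)}\ell(b)\right)
\end{equation}
whenever $y$ lies on the geodesic segment $[a,b]$ of $X$.
\end{lemma}

\begin{proof}
All constants below are independent of $\alpha,a,b,y$. By Theorem \ref{fm} the
Teichm\"uller segment from $\sigma_a$ to $\sigma_b$ stays a bounded distance from
the image of $X$. So it projects into a fixed compact subset of moduli space, and
it shadows the image of a uniform quasigeodesic of $X$ from $a$ to $b$. That
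quasigeodesic is a bounded distance from $[a,b]$. Hence $\sigma_y$ is a bounded
distance from a point $\tau$ of the Teichm\"uller segment. The distances $t_a,t_b$
from $\tau$ to the endpoints satisfy $t_a\geq\lambda d(a,y)-c$ and
$t_b\geq\lambda d(y,b)-c$ for uniform $\lambda,c>0$.

Consider the unit area flat metric at $\tau$ which defines the segment. Let $h$ and
$h'$ be the horizontal and vertical variations of a flat geodesic homotopic to
$\alpha$. This curve remains geodesic in the flat metrics along the segment. Over a
compact subset of moduli space, flat and hyperbolic lengths of closed curves are
uniformly comparable \cite{Mi}. Therefore, up to uniform factors,
$$\ell_\alpha(y)\leq h+h',\qquad e^{t_b}h\leq \ell_\alpha(b),\qquad
e^{t_a}h'\leq\ell_\alpha(a).$$
This gives (\ref{F}).
\end{proof}

In the next two sections we assume that $\pi_1(E)$ is hyperbolic. Let $\Lambda$ be
the set of all functions $\ell:X\to(0,\infty)$ which satisfy (\ref{F}) and for which
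$\log\ell$ is $K$-Lipschitz. We give $\Lambda$ the topology of pointwise
convergence, which here agrees with uniform convergence on compact sets. The set
$\Lambda$ is invariant under scaling and under $Q$. For each $x$, the subset
$\Lambda_x=\{\ell\in\Lambda:\ell(x)=1\}$ is compact.

\subsection{Convexity in negative curvature}\label{convexity}

We need three standard facts about $X$. They are elementary when $X=\RR$.
\begin{itemize}
\item[(a)] The closed convex hull of a set lies a uniformly bounded distance from
the union of the geodesic segments joining its points \cite{Bo}.
\item[(b)] If $D$ is closed, convex and nonempty, then $\varphi=d(\cdot,D)^2$ is
convex. Each point outside $D$ has a neighborhood in which $\varphi''\geq\kappa$
along unit speed geodesics, in the sense of distributions, for some $\kappa>0$.
This follows from the inequality $(\sinh d)''\geq\sinh d$ for the distance to $D$
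\cite{AB}.
\item[(c)] Suppose that $\varphi''\geq\kappa$ near a closed ball $V$. Given a compact
set and $\eta>0$, Riemannian convolution \cite{GW} gives a smooth function
$\varphi^\eta$ with $\Hess\varphi^\eta\geq\kappa/2$ on $V$, and with
$\Hess\varphi^\eta\geq-\eta$ and $|\nabla\varphi^\eta|\leq 2d(\cdot,D)+\eta$ on the
compact set.
\end{itemize}

\section{Contracting vector fields associated to length functions}\label{fields}

In this section we associate a contracting vector field on $X$ to each
$\ell\in\Lambda$. The construction is equivariant, and near any point it involves
only finitely many values of $\ell$.

\begin{proposition}\label{contract}
There are points $q_1,\dots,q_m$ in $X$, finitely many smooth compactly supported
vector fields $Y_i$ on $X$, and smooth functions
$\chi_i:(0,\infty)^m\to[0,\infty)$ which are homogeneous of degree one, with the
following property. Write $\chi_i(\ell)=\chi_i(\ell(q_1),\dots,\ell(q_m))$. Then for
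every $\ell\in\Lambda$, every $x\in X$ and every unit vector $w\in T_xX$,
\begin{equation}\label{contr}
\sum_i\sum_{g\in Q}\chi_i(\ell\circ g)\,\langle\nabla_w(g_*Y_i),w\rangle\ \leq\ -\ell(x).
\end{equation}
\end{proposition}

\begin{proof}
\noindent{\underline{Step 1}} $-$ {\em Let $x_0\in X$ and
$\ell_0\in\Lambda_{x_0}$. There are a nonempty closed convex set $D$ missing $x_0$, a
neighborhood $U$ of $\ell_0$ in $\Lambda_{x_0}$, and $c>0$, so that}
\begin{equation}\label{grow}
\ell(y)\geq c\,e^{\lambda d(x_0,y)}\qquad\hbox{for all }\ \ell\in U,\ \ x\notin D,\ \
y\in[x_0,x].
\end{equation}

Take $R$ large, and let $P$ be the set of points $u$ with $d(x_0,u)=R$ and
$\ell_0(u)\leq e^{-\lambda R/2}$. By (\ref{F}), $\ell_0\leq2Ce^{-\lambda R/2}$ on any
segment joining two points of $P$. By the Lipschitz bound, such a segment is at
distance at least $(\lambda R/2-\log 2C)/K$ from $x_0$.

Let $P'$ be the set of points $x$ for which $[x_0,x]$ meets $P$. Quadrilaterals in
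$X$ are thin, so the segments joining points of $P'$ are also as far from $x_0$ as we
wish when $R$ is large. By (a), the closed convex hull $D$ of $P'$ then misses $x_0$.
If $P$ is empty, let $D$ be any point other than $x_0$.

We also take $R$ so large that $Ce^{-\lambda R}\leq\frac14e^{-\lambda R/2}$. Let $U$
consist of the functions in $\Lambda_{x_0}$ which exceed $\ell_0/2$ on the sphere of
radius $R$ about $x_0$. Let $\ell,x,y$ be as in (\ref{grow}). If $d(x_0,y)\leq R$ then
$\ell(y)\geq e^{-KR}$. Otherwise the point $u$ of $[x_0,y]$ at distance $R$ from $x_0$
is not in $P$. So (\ref{F}) gives
$$\tfrac12e^{-\lambda R/2}\ \leq\ \ell(u)\ \leq\
\tfrac14e^{-\lambda R/2}+Ce^{-\lambda(d(x_0,y)-R)}\ell(y).$$
This proves (\ref{grow}).

\vskip .1in
Given such data, say that $g\in Q$ is {\em active} at $(x,\ell)\in X\times\Lambda$ if
$x\notin gD$ and $(\ell\circ g)/\ell(gx_0)\in U$. In that case
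\begin{equation}\label{active}
\ell(y)\geq c\,e^{\lambda d(gx_0,y)}\ell(gx_0)\qquad\hbox{for all }\ y\in[gx_0,x].
\end{equation}

\vskip .1in
\noindent{\underline{Step 2}} $-$ {\em There is $M$, independent of $x,\ell,r$, so that
at most $M$ elements $g$ are active at $(x,\ell)$ and satisfy
$r\leq d(gx_0,x)\leq r+1$.}

Let $g,g'$ be two such elements, and put $y=gx_0$, $y'=g'x_0$. The triangle with
vertices $x,y,y'$ is thin. So there are points $u\in[y,x]$, $u'\in[y',x]$ and
$u''\in[y,y']$ at uniformly bounded distances from each other, with $d(y,u)$ and
$d(y',u')$ both at least $(d(y,y')-1)/2$. By (\ref{active}) and the Lipschitz bound,
$$\ell(u'')\ \geq\ c'e^{\lambda d(y,y')/2}\max\{\ell(y),\ell(y')\}$$
for a uniform $c'>0$. But $\ell(u'')\leq2C\max\{\ell(y),\ell(y')\}$ by (\ref{F}). Hence
$d(y,y')$ is bounded. The claim follows because $Q$ acts properly.

\vskip .1in
\noindent{\underline{Step 3}} $-$ {\em The vector fields.}

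For each pair $(x_0,\ell_0)$ take $D$ and $U$ from Step 1, and put
$\varphi=d(\cdot,D)^2$. By (b) there is a ball $V$ about $x_0$, with
$\varphi''\geq\kappa>0$ near its closure. Choose a smooth function $\chi(\ell)$ of
finitely many values of $\ell$, homogeneous of degree one, so that
\begin{itemize}
\item $0\leq\chi(\ell)\leq\ell(x_0)$ and $\chi(\ell_0)>0$;
\item for $\ell\in\Lambda$ we have $\chi(\ell)=0$ unless $\ell/\ell(x_0)\in U$.
\end{itemize}
For this, multiply $\ell(x_0)$ by a bump function of finitely many ratios
$\ell(q)/\ell(x_0)$.

The group $Q$ acts cocompactly on $X\times(\Lambda/\RR_+)$. So the translates of
finitely many of the open sets $V\times\{\chi>0\}$ cover this space. We index the
corresponding data by $i$, and call the centers $x_i$. By compactness there is
$c_0>0$ so that, for all $x$ and $\ell$,
\begin{equation}\label{positive}
\sum_i\ \sum_{g\,:\,x\in gV_i}\frac{\kappa_i}{2}\,\chi_i(\ell\circ g)\ \geq\ c_0\,\ell(x).
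\end{equation}

Let $r$ be larger than the radii of the $V_i$. Choose a smooth function
$\rho_i:X\to[0,1]$ which is $1$ on the ball $B(x_i,r)$, is supported in $B(x_i,r+1)$,
and has $|\nabla\rho_i|\leq2$. Let $\varphi_i^\eta$ be given by (c) on the closure of
the larger ball, and put $Y_i=-\rho_i\nabla\varphi_i^\eta$. Then
$$-\langle\nabla_wY_i,w\rangle\ =\
\rho_i\Hess\varphi_i^\eta(w,w)+d\rho_i(w)\,d\varphi_i^\eta(w).$$

Insert this in the left side of (\ref{contr}). By (\ref{positive}), the result is at
most $-c_0\ell(x)$ plus errors of two kinds.

The first kind comes from the terms $\eta$ in (c). Only the $g$ with
$d(gx_i,x)\leq r+1$ contribute, and for them
$\chi_i(\ell\circ g)\leq e^{K(r+1)}\ell(x)$. So these errors total at most
$C_r\eta\,\ell(x)$, where $C_r$ does not depend on $\eta,x,\ell$.

The second kind is bounded by the sum of the terms
$4\chi_i(\ell\circ g)\,d(x,gD_i)$ with $r\leq d(gx_i,x)\leq r+1$. Such a term vanishes
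unless $g$ is active. By (\ref{active}) with $y=x$, an active $g$ has
$\chi_i(\ell\circ g)\leq c_i^{-1}e^{-\lambda r}\ell(x)$. By Step 2 these errors total at
most
$$\sum_i4M_i\,c_i^{-1}e^{-\lambda r}\big(r+1+d(x_i,D_i)\big)\,\ell(x).$$

Choose $r$ large, and then $\eta$ small, so that all the errors together are at most
$c_0\ell(x)/2$. Multiplying the $Y_i$ by $2/c_0$ gives (\ref{contr}).
\end{proof}

\section{Anosov perturbations of the fiberwise geodesic flow}\label{perturb}

We now prove that (1) implies (2). Let $p:N\to B$ be the projection and let $\Phi^t$
be the flow of $G$.

\subsection{The center bundle}

The vertical bundle $\ker dp$ splits as $E^s\oplus\RR G\oplus E^u$, by the Anosov
splittings of the fibers. Choose a smooth horizontal distribution $H$. Let $\theta$
be the smooth $1$-form with $\theta(G)=1$ which vanishes on $E^s\oplus E^u\oplus H$.
For $v\in N$ and $w\in T_{p(v)}B$ let $w^H(v)$ be the horizontal lift of $w$. Since
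$p\circ\Phi^t=p$, the vector
$$\frac{d}{dt}\Big|_{t=0}D\Phi^{-t}\,w^H(\Phi^tv)$$
is vertical. Write it as $b^s(v,w)+\beta(v,w)G+b^u(v,w)$, and put
$$\widehat w(v)=w^H(v)+\int_0^\infty D\Phi^{-t}b^u(\Phi^tv,w)\,dt
-\int_{-\infty}^0D\Phi^{-t}b^s(\Phi^tv,w)\,dt.$$
The integrals converge exponentially, so $\widehat w(v)$ is continuous in $(v,w)$ and
linear in $w$. We have $dp(\widehat w)=w$, $\theta(\widehat w)=0$, and
\begin{equation}\label{center}
D\Phi^t\,\widehat w(v)=\widehat w(\Phi^tv)-b_t(v,w)\,G,\qquad
b_t(v,w)=\int_0^t\beta(\Phi^sv,w)\,ds.
\end{equation}
Applying $\theta$ and differentiating gives $\beta=-d\theta(G,\widehat w)$.

The vectors $\widehat w$, together with $G$, span an invariant bundle $E^c$ of rank
$n+1$. Vectors in $E^c$ grow at most linearly in both time directions. So
$TN=E^s\oplus E^c\oplus E^u$ is a partially hyperbolic splitting.

Let $\mathcal N$ be the compact space of pairs $(v,w)$ with $|w|=1$. It carries the
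flow $\Phi^t(v,w)=(\Phi^tv,w)$. Let $\mathcal M$ be the set of invariant probability
measures of this flow. For a smooth section $z$ of $p^*TB$, define a continuous
function on $\mathcal N$ by
$$A_z(v,w)=\big\langle\nabla_{\widehat w}\,z+\beta(v,w)\,z,\ w\big\rangle,$$
where $\nabla$ is the pullback of the Levi-Civita connection. It is linear in $z$.

\subsection{A criterion for the Anosov property}

\begin{proposition}\label{criterion}
Suppose that $\int A_z\,d\mu<0$ for all $\mu\in\mathcal M$. Then the horizontal lift
$Z$ of $z$ satisfies statement (2) of the Main theorem.
\end{proposition}

\begin{proof}
There is $T>0$ so that $\int_0^TA_z\circ\Phi^t\,dt\leq-2$ everywhere. Otherwise a
limit of averages over longer and longer orbit segments would be a measure in
$\mathcal M$ giving $A_z$ a nonnegative integral.

Let $G_\epsilon=G+\epsilon Z$, with flow $\Phi_\epsilon^t$. Notice that
$\theta(G_\epsilon)=1$. For small $|\epsilon|$ there is an invariant partially
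hyperbolic splitting $E^s_\epsilon\oplus E^c_\epsilon\oplus E^u_\epsilon$, which
converges uniformly to the original one as $\epsilon\to0$ \cite{HPS}. The field
$G_\epsilon$ is invariant and has norm bounded above and below, so it lies in
$E^c_\epsilon$. The map $dp$ sends $E^c_\epsilon\cap\ker\theta$ isomorphically to $TB$,
and its inverse converges uniformly to $w\mapsto\widehat w$.

Let $\xi(t)=D\Phi^t_\epsilon\,\xi(0)$ be in $E^c_\epsilon$ and not tangent to the flow.
Put
$$\xi'=\xi-\theta(\xi)G_\epsilon,\qquad
\zeta=dp(\xi')=dp(\xi)-\epsilon\,\theta(\xi)z.$$
Then $|\zeta|$ is a norm on $E^c_\epsilon/\RR G_\epsilon$. The projection to $B$ of an
orbit has velocity $\epsilon z$, and the connection is torsion free. Hence, along
the orbit,
$$\frac{D}{dt}\,dp(\xi)=\epsilon\nabla_\xi z,\qquad
\frac{d}{dt}\,\theta(\xi)=d\theta(G_\epsilon,\xi'),\qquad
\frac{D}{dt}\,z=\nabla_{G_\epsilon}z.$$
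These combine to give the exact formula
$$\frac{D\zeta}{dt}=\epsilon\big(\nabla_{\xi'}z-d\theta(G_\epsilon,\xi')\,z\big).$$
Let $v(t)$ be the orbit and let $w(t)=\zeta/|\zeta|$. As $\epsilon\to0$ we get,
uniformly,
$$\frac{d}{dt}\log|\zeta|=\epsilon\big(A_z(v(t),w(t))+o(1)\big).$$
Also $(v(t),w(t))$ is $o(1)$ close to $\Phi^t(v(0),w(0))$ for $0\leq t\leq T$.
Therefore
$$\frac1\epsilon\log\frac{|\zeta(T)|}{|\zeta(0)|}\leq-1$$
for all small $\epsilon\neq0$.

For $\epsilon>0$ this says that $E^c_\epsilon/\RR G_\epsilon$ is uniformly contracted.
The derivative of $\theta(\xi(t))$ is $O(|\zeta(t)|)$, so $\theta(\xi(t))$ converges
exponentially fast as $t\to\infty$. The vectors for which the limit is zero form a
continuous, invariant and uniformly contracted complement to $\RR G_\epsilon$ in
$E^c_\epsilon$. Its sum with $E^s_\epsilon$ is a stable bundle of rank $n+1$, so
$G_\epsilon$ is Anosov with unstable bundle $E^u_\epsilon$. For $\epsilon<0$ the same
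argument applies with time reversed.
\end{proof}

\subsection{Construction of the perturbation}

Let $N_X\to X$ be the pullback of $N$. The group $Q$ acts on it, commuting with
$\Phi^t$. A vector $v\in N_X$ over $x$ determines a geodesic of $(S,\sigma_x)$. Lift
its initial segment of length $T>0$ to $\widetilde S$. For $q\in X$ let $d_q(v,T)$ be
the distance between the endpoints of this lift, measured in the metric $\sigma_q$.
This is a smooth positive function of $(v,T)$. It is comparable to $T$, uniformly
for $x$ in a compact set.

\begin{lemma}\label{kingman}
Let $\mu$ be an ergodic invariant probability measure for the geodesic flow of
$\sigma_x$. There is $\ell\in\Lambda_x$ so that, for each $q\in X$ and $g\in Q$ and for
$\mu$-almost every $v$,
$$\lim_{T\to\infty}\frac1T\,d_q(g^{-1}v,T)=\ell(gq).$$
\end{lemma}

\begin{proof}
The function $d_q(v,T)$ is subadditive along orbits. By Kingman's theorem,
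$d_q(v,T)/T$ converges almost everywhere to a constant $\ell(q)>0$. Clearly
$\ell(x)=1$.

By the specification property of the geodesic flow, the lifted segment has its
endpoints a bounded distance from the $\sigma_x$-axis of a covering translation
$\alpha_T$, which moves the first endpoint to within a bounded distance of the
second. The $\sigma_q$-axis of $\alpha_T$ is a bounded distance from its
$\sigma_x$-axis. So $\ell_{\alpha_T}(q)=d_q(v,T)+O(1)$ as $T\to\infty$, for each fixed
$q$. On any finite subset of $X$, the function $\ell$ is thus a limit of the functions
$\ell_{\alpha_T}/T$. By Lemma \ref{flare}, $\ell\in\Lambda$.

Finally, $g$ induces isometries $(S,\sigma_y)\to(S,\sigma_{gy})$ which vary
continuously with $y\in X$, and so are all isotopic. Hence
$d_q(g^{-1}v,T)=d_{gq}(v,T)+O(1)$.
\end{proof}

Take $q_j,\chi_i,Y_i$ from Proposition \ref{contract}. For $R\geq1$ define smooth
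functions on $N_X$ by
$$F_i(v,T)=\chi_i\big(d_{q_1}(v,T),\dots,d_{q_m}(v,T)\big),\qquad
f_i^R(v)=\frac1R\int_R^{2R}\frac{F_i(v,T)}{T}\,dT.$$
We also write $p$ for the projection $N_X\to X$, and we put
$$z^R=\sum_i\sum_{g\in Q}(f_i^R\circ g^{-1})\cdot(g_*Y_i)\circ p.$$
The sum is locally finite and $Q$-invariant. So $z^R$ is a smooth section of $p^*TB$
over $N$.

\begin{proposition}\label{limit}
For every $\mu\in\mathcal M$ the limit $\lim_{R\to\infty}\int A_{z^R}\,d\mu$ exists and
is at most $-1$.
\end{proposition}

\begin{proof}
Consider one term $f\cdot Y\circ p$ of the sum, where $f=f_i^R\circ g^{-1}$ and
$Y=g_*Y_i$. Write $F(v,T)=F_i(g^{-1}v,T)$. This term contributes to $A_{z^R}$ the
function
\begin{equation}\label{term}
f\,\langle\nabla_wY,w\rangle+(\widehat wf+\beta f)\,\langle Y,w\rangle.
\end{equation}
Here $\widehat wf$ is the derivative of $f$ in the direction $\widehat w$.

Over the support of $Y$, the vector of distances stays in a cone with compact base
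in $(0,\infty)^m$, and the derivative of $\chi_i$ is bounded on that cone. So $F$ is
a function of the two endpoints of the lifted orbit segment, with derivative
bounded independently of $T$. In particular $\partial_TF=O(1)$. Also $F=O(T)$ and
$b_T=O(T)$.

Now move $v$ in the direction $\widehat w$. By (\ref{center}), the far endpoint moves
by a bounded vector minus $b_TG$. Thus
$$\widehat wF=-b_T\,\partial_TF+O(1),$$
and consequently
\begin{equation}\label{deriv}
\widehat wf=-\frac1R\int_R^{2R}\frac{b_T}{T}\,\partial_TF\,dT+O(1/R).
\end{equation}
It follows that the functions $A_{z^R}$ are uniformly bounded. By ergodic
decomposition and dominated convergence, we may assume that $\mu$ is ergodic.

The vector $w$ is constant along orbits. So $\mu$ is an ergodic measure of the
geodesic flow over a single point of $B$, together with one unit vector $w$ at that
point. Lift the point to $x\in X$, and let $\ell$ be given by Lemma \ref{kingman}.
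Write $\chi=\chi_i(\ell\circ g)$ and $\bar\beta=\int\beta\,d\mu$. Almost everywhere we
have $F/T\to\chi$, by homogeneity, and $b_T/T\to\bar\beta$, by Birkhoff's theorem. So
$f\to\chi$ as $R\to\infty$. Since $\partial_TF$ is bounded, (\ref{deriv}) gives
$$\widehat wf=-\bar\beta\,\frac{F(v,2R)-F(v,R)}{R}+o(1)\ \longrightarrow\ -\bar\beta\chi.$$
Therefore $\widehat wf+\beta f$ converges boundedly to $(\beta-\bar\beta)\chi$, whose
integral is zero. The factors $\langle Y,w\rangle$ and $\langle\nabla_wY,w\rangle$ are
constant on the support of $\mu$. So the integral of (\ref{term}) converges to
$\chi\langle\nabla_wY,w\rangle$.

Only finitely many terms are nonzero near $x$. Adding them and using
(\ref{contr}),
$$\lim_{R\to\infty}\int A_{z^R}\,d\mu=
\sum_i\sum_{g\in Q}\chi_i(\ell\circ g)\langle\nabla_w(g_*Y_i),w\rangle\leq-\ell(x)=-1.
\qedhere$$
\end{proof}

\begin{theorem}\label{exist}
If $\pi_1(E)$ is hyperbolic, then statement (2) of the Main theorem holds, with $Z$
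the horizontal lift of a convex combination of finitely many of the $z^R$.
\end{theorem}

\begin{proof}
By Proposition \ref{limit} the open sets $\{\mu:\int A_{z^R}\,d\mu<0\}$ cover the
compact set $\mathcal M$. Take a finite subcover, indexed by $R_1,\dots,R_k$. The map
$$\mu\ \mapsto\ \Big(\int A_{z^{R_1}}\,d\mu,\ \dots,\ \int A_{z^{R_k}}\,d\mu\Big)$$
has compact convex image, disjoint from $[0,\infty)^k$. Separating these two sets
gives $t_j\geq0$, with $\sum t_j=1$, so that $z=\sum t_jz^{R_j}$ satisfies
$\int A_z\,d\mu<0$ for all $\mu\in\mathcal M$. Now apply Proposition \ref{criterion}.
\end{proof}

\section{The converse and free homotopy classes}\label{converse}

Clearly (2) implies (3). The group $\pi_1(N)$ surjects onto $\pi_1(E)$, which contains
a surface group. So it is not solvable, and no flow as in (3) is a suspension. Since
$N$ is a circle bundle over the aspherical manifold $E$, the next result finishes
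the proof of the Main theorem.

\begin{theorem}\label{circle}
Let $N$ be a circle bundle over a closed aspherical manifold $E$, with $\dim N\geq4$.
Suppose that $N$ carries a codimension one Anosov flow $\Psi^t$. Then the flow is
$\RR$-covered, all of its free homotopy classes are finite, and $\pi_1(E)$ is
hyperbolic.
\end{theorem}

\begin{proof}
Assume that the unstable bundle is one dimensional. All the conclusions can be
checked in a finite cover. So we assume that the weak stable foliation is
transversely oriented, and that the class $h$ of the circle fiber is central. It has
infinite order since $E$ is aspherical. Being central, it moves the points of $\wN$ a
bounded distance.

In this proof a {\em leaf} is a leaf of the lifted weak stable foliation. Its sides
are denoted by $L^+$ and $L^-$. By section \ref{anosov}, every orbit of $\pi_1(N)$ in
the leaf space is dense. If $h$ preserved a leaf $L$, it would preserve all the
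translates of $L$. These accumulate on $L$, whereas fixed leaves are isolated. So $h$
preserves no leaf.

Call $L$ {\em axial} if $hL$ and $h^{-1}L$ lie on different sides of $L$. This
property is invariant under $\pi_1(N)$. We will use the following observation twice.

\vskip .05in
\noindent
$(*)$ \ Suppose that a side $W$ of $L$ contains neither $hL$ nor $h^{-1}L$. Then
$W\cap hW=\emptyset$. Moreover every leaf $L'\subset W$ has a side which is contained
in $W$ and contains neither $hL'$ nor $h^{-1}L'$.
\vskip .05in

Indeed, neither of $W$ and $hW$ contains the boundary of the other, so they are
disjoint. Then $h^{\pm1}L'$ lie in $\wN-W$. This set is connected and misses $L'$, so
it lies in one side of $L'$. The other side is the required one.

\vskip .1in
\noindent{\underline{Step 1}} $-$ {\em There is an axial leaf.}

Suppose not. Then every leaf $L$ has a side $W_L$ containing neither $hL$ nor
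$h^{-1}L$. After reversing the transverse orientation, we may assume that $W_L=L^+$
for some $L$. By $(*)$ the same holds for the leaves meeting a short positive
transversal starting at $L$. Since orbits are dense, it holds for all leaves.

The open sets $W_L$ therefore cover $\wN$. By $(*)$, any two of them are nested or
disjoint. As $\wN$ is connected, any two points lie in a common $W_L$. Applied to a
point and its image under $h$, this contradicts $W_L\cap hW_L=\emptyset$.

\vskip .1in
\noindent{\underline{Step 2}} $-$ {\em The leaf space is a line.}

Let $L$ be axial. Replacing $h$ by its inverse if necessary, we have $hL\subset L^+$
and $h^{-1}L\subset L^-$. The set
$$\Omega=\bigcup_{k>0}\big(h^{-k}L^+\cap h^kL^-\big)$$
is open, connected, saturated and invariant under $h$.

Suppose that $\Omega\neq\wN$, and let $L_\infty$ be a leaf in its frontier. Let $W$ be
the side of $L_\infty$ which misses $\Omega$. The leaves $h^{\pm1}L_\infty$ lie in the
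closure of $\Omega$, so they are not in $W$. By $(*)$ no leaf in $W$ is axial. But $W$
contains a translate of $L$, a contradiction. Hence $\Omega=\wN$.

It follows that for every point $x$ and every translate $L'$ of $L$ we have
$h^kx\in(L')^+$ for all large $k$. The positive side of any leaf contains $(L')^+$ for
some translate $L'$. So the positive sides of any two leaves intersect. The same is
true of negative sides. Two nonseparated leaves would have disjoint sides of the
same sign. Hence the leaf space is Hausdorff, and the flow is $\RR$-covered.

\vskip .1in
\noindent{\underline{Step 3}} $-$ {\em Free homotopy classes.}

The element $h$ acts freely on the line of leaves, so the quotient is a circle. Let
$g$ represent a closed orbit $\gamma$. The leaves fixed by $g$ form a closed,
discrete, $h$-invariant set, so they are finite in number modulo $h$. A closed orbit
freely homotopic to $\gamma^{\pm1}$ has a lift invariant under $g$, and each fixed leaf
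contains only one such lift. Hence the free homotopy class of $\gamma$ is finite.

\vskip .1in
\noindent{\underline{Step 4}} $-$ {\em The group $\pi_1(E)$ is hyperbolic.}

The group $\pi_1(E)$ acts properly and cocompactly by isometries on
$N'=\wN/\langle h\rangle$. The leaves embed in $N'$, where their leaf space is a
circle. Every point of $N'$ lies on a loop of bounded length representing $h$, and
such a loop meets every leaf. So every leaf is coarsely dense in $N'$.

We claim that points of a leaf which are a bounded distance apart in $N'$ are a
bounded distance apart in the leaf. Otherwise there are pairs $x_i,y_i$, each in a
leaf, which are a bounded distance apart in $N'$ and whose leafwise distances tend to
infinity. After translating and passing to a subsequence, $x_i\to x$ and $y_i\to y$.
The leaf space is Hausdorff, so $x$ and $y$ lie in one leaf. Lift a leafwise path from
$x$ to $y$ to the nearby leaves. A leaf meets a small foliation box at $y$ in at most
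one plaque. So we get leafwise paths of bounded length from $x_i$ to $y_i$, a
contradiction.

Thus the inclusion of a leaf in $N'$ is a coarse equivalence of geodesic spaces,
and hence a quasi-isometry.

Finally let $L$ be a leaf which is a plane. Its tangent bundle is the sum of the flow
direction and the stable bundle. So $D\Psi^t$ multiplies the area of any tangent
$2$-plane of $L$ by at most $C_1e^{-at}$, for constants $C_1,a>0$. Let $\delta$ be a
piecewise smooth loop in $L$, bounding a singular disk $\Delta$. The annulus swept
out by $\Psi^t\delta$ for $0\leq t\leq T$ has area at most $C_2\,{\rm length}(\delta)$,
with $C_2$ independent of $T$ and $\delta$. The area of $\Psi^T\Delta$ tends to zero as
$T\to\infty$. So $L$ satisfies a linear isoperimetric inequality. It has bounded
geometry, and is therefore Gromov hyperbolic \cite{Gr}. Hence so is $\pi_1(E)$.
\end{proof}

\noindent
{\bf Remark} $-$ In particular, the coexistence of finite and infinite free homotopy
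classes found in \cite{Fe2} does not occur for these flows.

\section{Generalizations}

We mention two extensions.

\vskip .1in
\noindent
{\bf 1) Finite covers.} The Main theorem holds for every finite cover of $N$, with $G$
replaced by its lift. The field $Z$ lifts, and a finite cover of $N$ is a circle bundle
over a finite cover of $E$, so Theorem \ref{circle} applies. This includes the covers
which unwrap the circle fibers.

\vskip .1in
\noindent
{\bf 2) Flows of arbitrary index when $n=1$.} Every Anosov flow in dimension four has
codimension one. By Thurston's theorem \cite{Th}, the mapping torus of a surface
homeomorphism has hyperbolic fundamental group exactly when the homeomorphism is
isotopic to a pseudo-Anosov map. So the fiberwise unit tangent bundle of a mapping
torus carries an Anosov flow if and only if the monodromy is pseudo-Anosov. In that
case the proof of Proposition \ref{criterion} shows that the flows $G+\epsilon Z$
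preserve a splitting of $TN$ into four line bundles. One of these changes from
contracting to expanding as $\epsilon$ passes through zero.

\end{document}
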